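\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weakly convex foliations via open books]{Weakly convex foliations for mechanical systems via open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37J55; Secondary 53D35}

\begin{abstract}
De Paulo, Kim, Salom\~ao and Schneider proved that a planar mechanical system whose critical level is dynamically convex and positively framed has a weakly convex foliation at all slightly higher energies. We give a short proof of their theorem, including its statements on periodic and connecting orbits. We block the necks by walls, take the Hofer--Wysocki--Zehnder open book of the resulting dynamically convex sphere, deform it until it is given by the function $x_1y_1$ near each wall, and remove the walls. No pseudo-holomorphic curve has to be constructed, and the potential need not be real-analytic.
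\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Consider a particle moving in the plane under a smooth potential,
\[
\ddot x=-\nabla V(x),\qquad x\in\R^2 .
\]
With $y=\dot x$, this is the Hamiltonian system of $H(x,y)=|y|^2/2+V(x)$. The energy surface $H^{-1}(E)$ lies over the Hill region $\{V\le E\}$.

Throughout the paper, $K_0\subset\R^2$ is a compact disk bounded by a simple closed curve in $V^{-1}(0)$. We assume that $V<0$ in its interior, and that the only critical points of $V$ on $\partial K_0$ are $l\ge1$ nondegenerate saddles $q_1,\dots,q_l$. The part $S_0$ of $H^{-1}(0)$ lying over $K_0$ is a topological three-sphere, singular at the saddle-centers $p_j=(q_j,0)$. When $E$ becomes positive, a neck opens at each $p_j$. It contains a hyperbolic periodic orbit $P_2^j$ of Conley--Zehnder index $2$, the Lyapunov orbit.

\begin{definition}[{\cite[Definition 1.1]{dPKSS}}]\label{def:fol}
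Let $S_E\subset H^{-1}(E)$ be diffeomorphic to a three-sphere minus $l$ open balls, with boundary spheres $\mathcal S_j\supset P_2^j$. A weakly convex foliation of $S_E$ consists of an unknotted periodic orbit $P_3$ of index $3$ and a foliation of the complement of the binding $P_2^1\cup\dots\cup P_2^l\cup P_3$ by properly embedded surfaces transverse to the flow. With the saddles suitably numbered by $j\in\Z/l\Z$, the leaves are:
\begin{itemize}
\item[(i)] the two hemispheres $U_1^j,U_2^j$ of $\mathcal S_j\setminus P_2^j$;
\item[(ii)] a cylinder $V^j$ asymptotic to $P_3$ and $P_2^j$;
\item[(iii)] a family of planes $D_s^j$, $s\in(0,1)$, asymptotic to $P_3$, which breaks onto the closure of $U_1^j\cup V^j$ as $s\to0$ and onto that of $U_2^{j+1}\cup V^{j+1}$ as $s\to1$.
\end{itemize}
\end{definition}

Transverse foliations of this kind first appeared in the work of Hofer, Wysocki and Zehnder \cite{HWZ03} on nondegenerate Reeb flows, as projections of foliations by pseudo-holomorphic curves. De Paulo and Salom\~ao \cite{dPS1,dPS2} obtained them near a strictly convex critical level with $l=1$, and Fish and Siefring \cite{FS} on contact connected sums. De Paulo, Hryniewicz, Kim and Salom\~ao \cite{dPHKS} gave an existence theorem for possibly degenerate weakly convex flows. Liu and Salom\~ao gave a criterion with prescribed binding and applied it in celestial mechanics \cite{LS1,LS2,LS3}. All these constructions study curves asymptotic to the index-$2$ orbits.

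De Paulo, Kim, Salom\~ao and Schneider \cite{dPKSS} treated mechanical systems with any number of saddles, under two hypotheses.
\begin{itemize}
\item[H1.] \emph{All nonconstant periodic orbits in $S_0$ have index at least $3$.}
\item[H2.] \emph{Over $S_0\setminus\{p_1,\dots,p_l\}$ there is a symplectic frame transverse to the flow in which every nonzero transverse linearized solution has positive angular velocity.}
\end{itemize}
Our purpose is to give a simpler proof of their main result.

\begin{theorem}\label{thm:main}
Let $V$ be smooth and let $S_0$ satisfy H1 and H2. For all sufficiently small $E>0$ the following hold.
\begin{itemize}
\item[(i)] There is a compact set $S_E\subset H^{-1}(E)$ with a weakly convex foliation whose binding consists of the Lyapunov orbits $P_2^1,\dots,P_2^l\subset\partial S_E$ and an index-$3$ orbit $P_3\subset S_E\setminus\partial S_E$. The projection $K_E$ of $S_E$ to the $x$-plane tends to $K_0$ in the Hausdorff topology as $E\to0^+$.
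\item[(ii)] If the Lyapunov orbits have equal actions, then $S_E$ contains infinitely many periodic orbits. Moreover, for each $j$ it contains infinitely many orbits homoclinic to $P_2^j$, or infinitely many orbits heteroclinic from $P_2^j$ to another Lyapunov orbit.
\end{itemize}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2]{dPKSS}, except that $V$ is assumed there to be real-analytic. That proof caps the necks with new chambers and applies the finite energy foliations of \cite{dPHKS}, which build on \cite{HWZ03}. It requires the Moser--R\"ussmann normal form, index estimates in the caps, a comparison of actions, a specially interpolated Liouville vector field, and explicit holomorphic planes continued by automatic transversality. We use none of these. Our leaves are not obtained as projections of holomorphic curves, but neither Definition \ref{def:fol} nor the theorem asks for this.
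\end{remark}

From symplectic topology we use only the classical theory of dynamically convex contact forms on $S^3$, that is, forms all of whose periodic Reeb orbits have index at least $3$. A \emph{disk-like global section} is an embedded closed disk bounded by a periodic orbit $P$, whose interior is transverse to the flow and is met by every other trajectory infinitely often in the future and in the past. By an \emph{open book} $(P,\theta)$ we mean a smooth map $\theta\colon S^3\setminus P\to\R/\Z$ with positive derivative along the flow, whose fibers, the pages, are interiors of disk-like global sections bounded by $P$.

\begin{theorem}\label{thm:convex}
For every dynamically convex contact form on $S^3$, degenerate or not, the following hold.
\begin{itemize}
\item[(i)] \emph{(Hofer--Wysocki--Zehnder \cite{HWZ98}; see \cite[Theorem 1.3]{Hry})} There is an open book $(P,\theta)$ in which $P$ has index $3$.
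\item[(ii)] \emph{(Hryniewicz \cite[Theorem 1.7]{Hry})} A simple periodic orbit bounds a disk-like global section if and only if it is unknotted and has self-linking number $-1$.
\end{itemize}
\end{theorem}

Here is the idea of the proof. Let $x_1$ be the unstable coordinate at a saddle, with $K_0$ on the side $x_1\le0$. In the quadratic approximation, the function $x_1y_1$ increases along the flow off the Lyapunov orbit. Its level sets already form the desired foliation of the neck: $\{x_1=0\}$ is the boundary sphere, $\{y_1=0\}$ is the cylinder, and the other levels are disks. Now put a steep wall just in front of each saddle. The energy surface closes up to a dynamically convex sphere, which has an open book $(P_3,\theta)$. If $\theta=c_j+\varepsilon x_1y_1$ near the $j$-th wall, we can remove the walls and keep the same formula.

To bring $\theta$ into this form, we need loops made of trajectories and of jumps near the walls to link positively with $P_3$. Such a loop becomes a true periodic orbit after a change of the Hamiltonian near the walls. The change preserves convexity in $y$, and this is enough to preserve dynamical convexity. So $P_3$ still bounds a global section, and the linking number is positive.

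Some ingredients are borrowed. Modifying the potential, re-scaling the neck and the compactness argument based on H2 come from \cite{dPKSS}. That orbits passing near a saddle-center have large index goes back to \cite{GRS,dPS1}; we deduce it from Sturm theory \cite{Arn}. The local picture of the neck is Conley's \cite{Con}. Obtaining a circle-valued Lyapunov function from positivity on closed pseudo-orbits is a theme of \cite{Fri,FKLZ,Mar}, of which we prove the elementary case we need. The area and spiral arguments for part (ii) adapt those of \cite{HWZ03,dPS2,dPHKS}.

Section \ref{sec:basics} contains three elementary lemmas. Part (i) of Theorem \ref{thm:main} is proved in section \ref{sec:proof}, and part (ii) in section \ref{sec:dynamics}.

\section{Basics}\label{sec:basics}

\subsection{The Conley--Zehnder index}
Identify $(x,y)\in\R^4$ with $y+ix\in\C^2$ and let $\omega_0=\sum dy_k\wedge dx_k$. The vector field of a Hamiltonian $G$ is $X_G=i\nabla G$. At regular points, $\zeta\mapsto\det_\C(X_G,\zeta)/|X_G|$ is a symplectic trivialization of $\ker dG/\R X_G$. It is the quaternion frame of \cite{dPKSS}.

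Let $P$ be a nonconstant orbit of period $T$. For a linearized solution $\zeta(t)\in\ker dG\setminus\R X_G$ along $P$, let $\vartheta(t)$ be a continuous argument of $\det_\C(X_G,\zeta)$. The numbers $(\vartheta(T)-\vartheta(0))/2\pi$ fill a compact interval $I$ of length less than $1/2$. For small $\epsilon>0$, the index $\mu(P)$ is $2k$ if $I-\epsilon$ contains the integer $k$, and $2k+1$ if $I-\epsilon\subset(k,k+1)$. Thus
\begin{equation}\label{eq:index}
\mu(P)\ge2k+1\iff\min I>k .
\end{equation}
Homotopic frames give the same index. For a Reeb flow, $\mu$ is the index used in Theorem \ref{thm:convex}; see \cite[section 2.1]{Hry}.

\begin{lemma}\label{lem:sturm}
Let $b>0$, and let $G_{yy}$ be positive definite along $P$. Suppose that one period of $P$ contains an arc of duration greater than $14\pi/b$ near which $G=|y|^2/2+V(x)$ and $V_{x_2x_2}\ge b^2/4$. Then $\mu(P)\ge5$.
\end{lemma}

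\begin{proof}
For $\zeta$ as above, the plane $\Lambda(t)=\operatorname{span}_\R(X_G,\zeta)$ is Lagrangian and is carried by the linearized flow. Call $t$ a crossing if $\Lambda(t)$ meets the vertical plane $\{x=0\}$ nontrivially. On a part of the arc without crossings, $\Lambda$ is the graph $y=Ax$ of a symmetric matrix with $\dot A+A^2+\nabla^2V=0$. Hence $\dot A_{22}\le-A_{22}^2-b^2/4$, that is,
\[
\frac{d}{dt}\arctan\frac{2A_{22}}{b}\le-\frac b2 .
\]
This cannot hold on a closed interval of length $2\pi/b$, so there are at least seven crossings.

Write $\Lambda=\R e^{i\gamma_1}e_1\oplus\R e^{i\gamma_2}e_2$, where $e_1,e_2$ is an orthonormal basis of $\R^2$ depending on $t$, and the angles $\gamma_k(t)$ are continuous. Then $\vartheta-\gamma_1-\gamma_2$ is constant, and crossings are the times at which some $\gamma_k$ lies in $\pi\Z$. The crossing form is a restriction of $G_{yy}>0$, so the angles pass through $\pi\Z$ only in the increasing direction \cite{Arn}. If $\gamma_k$ meets $\pi\Z$ exactly $n_k$ times in $[0,T]$, then $\gamma_k(T)-\gamma_k(0)\ge(n_k-1)\pi$. Therefore $\vartheta(T)-\vartheta(0)\ge(7-2)\pi$, and \eqref{eq:index} applies.
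\end{proof}

\subsection{Deforming an open book}\label{sec:deform}
Let $(P,\theta_0)$ be an open book for a vector field $X$ on $W\cong S^3$. Consider the infinite cyclic cover
\[
\widehat W=\{(p,t)\in(W\setminus P)\times\R:\ \theta_0(p)=t \bmod 1\},\qquad\tau(p,t)=(p,t+1).
\]
A hat will denote the preimage of a set in $\widehat W$. The function $t$ maps each lifted trajectory diffeomorphically onto $\R$. So $\widehat W\cong D\times\R$, where $D$ is a page, $t$ is the second coordinate, and the trajectories are the lines $\{z\}\times\R$.

\begin{lemma}\label{lem:extend}
Let $O\subset W\setminus P$ be open and $N\subset O$ compact. Let $g\colon\widehat O\to\R$ be smooth, with $g\circ\tau=g+1$ and $Xg>0$. Suppose that $g$ is strictly increasing on the whole intersection of $\widehat O$ with each trajectory. Then there is an open book $(P,\theta)$ with $\theta=g \bmod 1$ near $N$.
\end{lemma}

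\begin{proof}
After shrinking $O$, we have $|g-t|<L$ for some constant $L$. Choose a smooth function $\sigma\colon\R\to\R$ such that $\sigma'\ge0$ has compact support, is positive on $[-L-1,L+1]$, and satisfies $\sum_{k\in\Z}\sigma'(s+k)=1$. Choose $R$ with $\operatorname{supp}\sigma'\subset(-R+L,R-L)$.

We first find a smooth function $f$ on $D\times[-R,R]$, equal to $t$ outside a compact set, such that
\begin{equation}\label{eq:f}
\partial_tf>0,\qquad|f-t|<L,\qquad f=g\ \text{ near }\widehat N .
\end{equation}
Fix $z\in D$. Cover $\widehat N\cap(\{z\}\times[-R,R])$ by the interiors of finitely many disjoint compact intervals in $\widehat O$. Since $g(z,\cdot)$ increases on their union, we can interpolate linearly across the gaps, continue with slope $1$ at both ends, and round the corners. This gives a function $f_z(t)$ satisfying \eqref{eq:f} over $z$. Let $\beta(t)$ be a cut-off function supported in those intervals and equal to $1$ near the covered set. Then $f_z(t)+\beta(t)(g(z',t)-g(z,t))$ satisfies \eqref{eq:f} for $z'$ near $z$. Outside the projection to $D$ of the compact set $\widehat N\cap\{|t|\le R\}$, use $f=t$. The conditions \eqref{eq:f} are convex, so a partition of unity on $D$ produces $f$.

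The function $w=\sigma(f)-\sigma(t)$ has compact support in $D\times(-R,R)$. Extend it by zero and put
\[
\widehat\theta=t+\sum_{k\in\Z}w\circ\tau^k .
\]
Then $\widehat\theta\circ\tau=\widehat\theta+1$, so $\widehat\theta$ descends to a map $\theta$, which equals $\theta_0$ near $P$. Near $\widehat N$ we have $\widehat\theta=t+\int_t^g\sum_k\sigma'(s+k)\,ds=g$. Moreover,
\[
X\widehat\theta=\sum_{k\in\Z}\big(\sigma'(f)\,Xf\big)\circ\tau^k>0,
\]
because no term is negative and those with $|t+k|\le1$ are positive. As $\widehat\theta-t$ is bounded, the levels of $\widehat\theta$ are graphs over $D$. Hence $(P,\theta)$ is an open book.
\end{proof}

\subsection{Coordinates near a saddle-center}\label{sec:coordinates}
Near $q_j$, choose positively oriented Euclidean coordinates in which
\[
V=\tfrac12(-a^2x_1^2+b^2x_2^2)+O(|x|^3),\qquad a,b>0,
\]
and $K_0$ lies locally in $\{x_1\le0\}$. We suppress the dependence on $j$. For small $\rho>0$, the boxes $Q_j=\{|x_1|\le\rho,\ |x_2|\le3a\rho/b\}$ are disjoint, and on them
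\begin{equation}\label{eq:box}
V_{x_2x_2}\ge b^2/4,\qquad V\ge-a^2x_1^2+b^2x_2^2/4 .
\end{equation}
In particular, $V>E$ on the sides $|x_2|=3a\rho/b$ if $E$ is small. If $H\le E\le x_1^2$, then \eqref{eq:box} gives $|y|^2/2+b^2x_2^2/4\le(1+a^2)x_1^2$, and so $V_{x_1}=-a^2x_1+O(x_1^2)$. Put $\kappa=\sqrt{2(1+a^2)}$. After decreasing $\rho$ independently of $E$, we obtain
\begin{equation}\label{eq:slope}
|y|\le\kappa|x_1|\ \text{ and }\ V_{x_1}>0\qquad\text{if } x\in Q_j,\ H(x,y)\le E,\ x_1\le-\sqrt E .
\end{equation}
Fix $\delta>0$ such that, at every saddle,
\begin{equation}\label{eq:delta}
\kappa^{-1}\log(\rho/\delta)>14\pi/b .
\end{equation}
From now on $4\sqrt E<\delta$. The $j$-th \emph{neck} is the part of $H^{-1}(E)$ over $Q_j\cap\{|x_1|\le4\sqrt E\}$.

\begin{lemma}\label{lem:neck}
For small $E>0$ there is a diffeomorphism $\psi$ of the neck, supported in $\{x_1^2+y_1^2<E\}$, such that $(u,v)=(x_1,y_1)\circ\psi$ satisfies
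\[
P_2^j=\{u=v=0\},\qquad X_H(uv)\ge\tfrac12(a^2u^2+v^2).
\]
\end{lemma}

\begin{proof}
Divide all coordinates by $\sqrt E$. By \eqref{eq:box} the re-scaled necks are uniformly bounded. As $E\to0$, they and their flows converge smoothly to those of the quadratic part of $H$ at energy $1$. On the solid torus $\{x_1^2+y_1^2\le1\}$ we use coordinates $(x_1,y_1,\varphi)$, where $\varphi=\arg(y_2+ibx_2)$. The limit flow is
\[
\dot x_1=y_1,\qquad\dot y_1=a^2x_1,\qquad\dot\varphi=b .
\]
The Lyapunov orbit is the continuation of its hyperbolic orbit $\{x_1=y_1=0\}$. It is therefore a graph $(x_1,y_1)=\gamma_E(\varphi)$, with $\gamma_E\to0$ in $C^\infty$. Let $\psi$ fix $\varphi$ and subtract $\beta(x_1,y_1)\gamma_E(\varphi)$ from $(x_1,y_1)$, where $\beta$ is a fixed cut-off function supported in the open unit disk and equal to $1$ near $0$. The functions $\dot u-v$ and $\dot v-a^2u$ vanish on $P_2^j=\{u=v=0\}$ and tend to zero in $C^1$. They are thus bounded by $o(1)(|u|+|v|)$, and $X_H(uv)=a^2u^2+v^2+o(1)(u^2+v^2)$.
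\end{proof}

The proof also shows that $\dot\varphi\ge b/2$ near $P_2^j$, and that the local stable and unstable manifolds of $P_2^j$ are annuli $C^1$-close to $\{v=-au\}$ and $\{v=au\}$, respectively.

\section{Proof of Theorem \ref{thm:main}(i)}\label{sec:proof}

There are four steps.
\begin{itemize}
\item In section \ref{sec:walls} we block the necks and obtain a three-sphere $W$, together with a class of modifications of it.
\item In section \ref{sec:dynconvex} we show that all these spheres are dynamically convex.
\item In section \ref{sec:linking} we use the modifications to bring an open book of $W$ into standard form near the walls.
\item In section \ref{sec:reopen} we remove the walls and identify the leaves.
\end{itemize}

\subsection{Closing the necks}\label{sec:walls}
On each box put $\widetilde V=V+F(x_1)$. Here $F$ is smooth and nondecreasing, vanishes for $x_1\le-2\sqrt E$, and is so large that $\widetilde V>E$ on $Q_j\cap\{x_1\ge-\sqrt E\}$. Outside the boxes put $\widetilde V=V$. By \eqref{eq:box} and \eqref{eq:slope},
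\begin{equation}\label{eq:wall}
x_1<0,\quad\widetilde V_{x_1}>0,\quad\widetilde V_{x_2x_2}>0\qquad\text{on }Q_j\cap\{\widetilde V\le E\}.
\end{equation}
So the slices $x_1=\mathrm{const}$ of this set are intervals, which shrink to a point as $x_1$ grows. Outside the boxes, $\partial K_0$ consists of regular points of $V$. Hence, for small $E$, the component $\Omega$ of $\{\widetilde V\le E\}$ containing $K_0\setminus\bigcup Q_j$ is a smooth closed disk. The function $\widetilde V$ is smooth near $\Omega$, less than $E$ in its interior, and regular along $\partial\Omega$. Moreover, $\Omega\to K_0$ in the Hausdorff topology as $E\to0$.

Let $\widetilde H=|y|^2/2+\widetilde V$. We call a Hamiltonian \emph{admissible} if it has the form
\[
G=\widetilde H+\sum_{j=1}^lh_j(x)\chi_j(y_1),\qquad|h_j\chi_j''|\le\tfrac12 ,
\]
where $h_j$ is smooth on $Q_j$ and vanishes near $\{x_1\le-\delta\}$ and outside $Q_j$, and $\chi_j$ is smooth and vanishes near $(-\infty,0]$. Let $W_G$ be the part of $G^{-1}(E)$ over $\Omega$, and let $W=W_{\widetilde H}$.

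The function $G(x,\cdot)$ is uniformly convex, with minimum $\widetilde V(x)$ at $y=0$, and $G=\widetilde H$ near $\{y=0\}$. Thus $y\cdot G_y>0$ for $y\ne0$, and radial projection in $y$ is a diffeomorphism $W_G\to W$. The manifold $W$ consists of a circle over each interior point of $\Omega$ and a point over each boundary point, so it is a three-sphere.

The usual argument shows that $W_G$ has contact type. Let
\begin{equation}\label{eq:contact}
\lambda=y\cdot dx-\epsilon\,d(y\cdot\nabla\widetilde V),\qquad d\lambda=\omega_0 .
\end{equation}
The first term of $\lambda(X_G)$ is $y\cdot G_y\ge0$. It vanishes only for $y=0$, where the second term is $\epsilon|\nabla\widetilde V|^2>0$. By compactness, $\lambda(X_G)>0$ on $W_G$ for small $\epsilon>0$. So $\lambda$ restricts to a contact form whose Reeb vector field is a positive multiple of $X_G$.

\subsection{Dynamical convexity}\label{sec:dynconvex}

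\begin{proposition}\label{prop:convex}
There is $E_0>0$ such that, for $0<E<E_0$ and every admissible $G$:
\begin{itemize}
\item[(i)] every periodic orbit in $W_G$ passing over some $Q_j\cap\{x_1\ge-\delta\}$ has index at least $5$;
\item[(ii)] $W_G$ is dynamically convex.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The orbit cannot stay over $Q_j$. Otherwise, at a minimum of $x_1$ we would have $G_{y_1}=0$, hence $y_1=0$, hence $\ddot x_1=-\widetilde V_{x_1}<0$. It can enter $Q_j$ only through the side $x_1=-\rho$. So each period contains an arc that crosses the strip $-\rho\le x_1\le-\delta$, near which $G=H$. There $|\dot x_1|\le\kappa|x_1|$ by \eqref{eq:slope}, and the arc lasts at least $\kappa^{-1}\log(\rho/\delta)$. By \eqref{eq:box} and \eqref{eq:delta}, Lemma \ref{lem:sturm} applies.

(ii) Suppose that there are orbits $P_n$ of admissible Hamiltonians, with energies $E_n\to0$, periods $T_n$ and $\mu(P_n)\le2$. By (i) they are orbits of $H$. They accumulate only on the compact set $\Gamma$ obtained from $S_0$ by deleting the points over the sets $Q_j\cap\{x_1>-\delta\}$. This set is a three-sphere minus $l$ balls and contains no equilibrium. The frame in H2 extends to a simply connected neighborhood of $\Gamma$ in $\R^4$, on which all angular velocities are at least some $c>0$. The index of $P_n$ may be computed in this frame, so $cT_n\le2\pi$ by \eqref{eq:index}. The periods are also bounded away from zero, since $X_H\ne0$ on $\Gamma$. Hence a subsequence of $P_n$ converges to a nonconstant periodic orbit in $\Gamma$. By \eqref{eq:index} the condition $\mu\le2$ passes to the limit, contradicting H1.
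\end{proof}

\subsection{An open book that is standard near the walls}\label{sec:linking}
Fix a small $E$. Theorem \ref{thm:convex} gives an open book $(P_3,\theta_0)$ on $W$, where $P_3$ has index $3$, is unknotted and has self-linking number $-1$. Let $O_j\subset W$ be the open set lying over $Q_j\cap\{x_1>-\delta\}$. Its closure misses $P_3$, by Proposition \ref{prop:convex}(i). This closure is a ball, since by \eqref{eq:wall} it is a graph over the convex set $\{(x_2,y):H(-\delta,x_2,y)\le E\}$.

On $\overline{O}_j$ we have $\ddot x_1<0$. So a trajectory meets $O_j$ in a locally finite family of bounded time intervals, which we call \emph{passages}. Each passage begins with $y_1>0$ and ends with $y_1<0$.

\begin{lemma}\label{lem:steer}
Given two passages $\alpha_0,\alpha_1$ through $O_j$, there is an admissible Hamiltonian $\widetilde H+h\chi$ with a trajectory of energy $E$ over $Q_j\cap\{x_1>-\delta\}$ that begins like $\alpha_0$ and ends like $\alpha_1$.
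\end{lemma}

\begin{proof}
Choose $d>-\delta$ such that both passages reach $x_1=d$ with $y_1>0$. Up to that moment they project to graphs $x_2=\phi_0(x_1)$ and $x_2=\phi_1(x_1)$ over $[-\delta,d]$, contained in $\{\widetilde V<E\}$. Let $\phi$ be a smooth pointwise convex combination of $\phi_0$ and $\phi_1$, equal to $\phi_0$ near $-\delta$ and to $\phi_1$ near $d$. Its graph lies in $\{\widetilde V<E\}$, because $\widetilde V$ is convex in $x_2$.

Parametrize this graph by $x(t)$ so that $\dot x_1>0$ and $\widetilde H(x,\dot x)=E$. Then $\ddot x+\nabla\widetilde V(x)$ is orthogonal to $\dot x$. It therefore equals $k(x_1)(\phi'(x_1),-1)$ for a function $k$ with compact support in $(-\delta,d)$. Take $\chi=0$ near $(-\infty,0]$ and $\chi=1$ near $[\min\dot x_1,\infty)$, and set
\[
h(x)=\epsilon\,k(x_1)\sin\frac{x_2-\phi(x_1)}{\epsilon}.
\]
For small $\epsilon>0$, the Hamiltonian $\widetilde H+h\chi$ is admissible. Along the graph, $h=0$ and $\nabla h=-\ddot x-\nabla\widetilde V$. So $(x,\dot x)$ is one of its trajectories of energy $E$. This trajectory continues along the rest of $\alpha_1$, where $x_1\ge d$ or $y_1\le0$, and near which $h\chi$ vanishes.
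\end{proof}

A \emph{chord} from $O_i$ to $O_j$ is a piece of trajectory in $W\setminus\bigcup_kO_k$ joining the end of a passage through $O_i$ to the beginning of a passage through $O_j$. In the cover $\widehat W$ of section \ref{sec:deform}, fix a lift $O_{j,0}$ of each $O_j$ and put $O_{j,n}=\tau^nO_{j,0}$. The chord has \emph{weight} $n$ if its lift starting at $O_{i,0}$ ends at $O_{j,n}$. The weights are bounded below, since $t$ increases along trajectories and is bounded on each $O_{j,0}$.

A \emph{chain} is a finite sequence of chords, each starting at the set $O_j$ where the previous one ends. It is a \emph{simple cycle} if the last chord ends at the set where the first one starts, and no two chords start at the same set.

\begin{proposition}\label{prop:link}
Every simple cycle has total weight at least $1$.
\end{proposition}

\begin{proof}
In each $O_j$ visited by the cycle, apply Lemma \ref{lem:steer} to the passage following the incoming chord and the passage preceding the outgoing chord. Each $O_j$ is used at most once, and the chords are not affected. We obtain an admissible $G$ with a periodic orbit $\gamma\ne P_3$ that runs through the given chords.

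All Hamiltonians $(1-s)\widetilde H+sG$, $s\in[0,1]$, are admissible and agree near $P_3$. By radial projection and \eqref{eq:contact}, they define a path of contact structures on $W$, all transverse to $P_3$. So $P_3$ is unknotted with self-linking number $-1$ in $W_G$ as well. By Proposition \ref{prop:convex} and Theorem \ref{thm:convex}(ii), it bounds a disk-like global section in $W_G$.

Orient this disk by $d\lambda$. The flow crosses it positively, and by Stokes' theorem its boundary orientation is the direction of the flow. Hence $\operatorname{link}(\gamma,P_3)\ge1$. The pages of $\theta_0$ are oriented in the same way, so this linking number is the degree of $\theta_0$ along the radial projection of $\gamma$ to $W$. That loop consists of the chords and of paths in the sets $O_j$. Its degree is therefore the total weight.
\end{proof}

Let $N_j=O_j\cap\{x_1\ge-3\sqrt E\}$. This compact ball contains all points of $W$ affected by the $j$-th wall.

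\begin{proposition}\label{prop:standard}
There are constants $c_1,\dots,c_l$ and $\varepsilon>0$, and an open book $(P_3,\theta)$ on $W$, such that $\theta=c_j+\varepsilon x_1y_1 \bmod 1$ near $N_j$ and the sets $\theta(N_j)$ are disjoint arcs.
\end{proposition}

\begin{proof}
Give a chord of weight $n$ the cost $n-1/l$. Let $c_i$ be the infimum of the total costs of chains starting at $O_i$, including the empty chain. Simple cycles have at most $l$ chords, so their cost is nonnegative by Proposition \ref{prop:link}. Removing simple cycles reduces any chain to one with fewer than $l$ chords. Hence $c_i$ is finite. By definition, $c_i\le n-1/l+c_j$ for every chord of weight $n$ from $O_i$ to $O_j$. After a small perturbation, the $c_j$ are distinct modulo $1$ and every such chord satisfies
\begin{equation}\label{eq:gap}
c_j+n-c_i>1/(2l).
\end{equation}

Define $g=c_j+n+\varepsilon x_1y_1$ on $O_{j,n}$. Take $\varepsilon$ so small that $|\varepsilon x_1y_1|<1/(4l)$ and that different $O_j$ have disjoint images modulo $1$. Within a passage,
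\[
\tfrac{d}{dt}(x_1y_1)=y_1^2-x_1\widetilde V_{x_1}>0
\]
by \eqref{eq:wall}. From one passage to the next, $g$ increases by \eqref{eq:gap}. Apply Lemma \ref{lem:extend} with $O=\bigcup O_j$ and $N=\bigcup N_j$.
\end{proof}

\subsection{Reopening the necks}\label{sec:reopen}
The set $M=W\setminus\bigcup\operatorname{int}N_j$ lies in the original energy surface $H^{-1}(E)$. With $u,v$ as in Lemma \ref{lem:neck}, let $Z_j$ be the part $\{-3\sqrt E\le u\le0\}$ of the $j$-th neck. It is diffeomorphic to $S^2\times[0,1]$ and is bounded by $\partial N_j$ and $\mathcal S_j=\{u=0\}$. Define
\[
S_E=M\cup Z_1\cup\dots\cup Z_l,\qquad
\Theta=\begin{cases}\theta&\text{on }M\setminus P_3,\\ c_j+\varepsilon uv \bmod 1&\text{on }Z_j.\end{cases}
\]
Then $S_E$ is a three-sphere minus $l$ open balls, with $P_3$ in its interior. Its projection $K_E$ agrees with $\Omega$ outside disks of radius $O(\sqrt E)$ about the saddles, so $K_E\to K_0$.

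The map $\Theta$ is smooth, because $(u,v)=(x_1,y_1)$ near $\partial N_j$. Off the Lyapunov orbits it satisfies $X_H\Theta>0$. Its levels therefore foliate the complement of $P_3\cup\bigcup P_2^j$ by properly embedded surfaces transverse to the flow. Near $P_3$ they are the pages of $\theta$.

To identify the leaves, we compare $N_j\cap\{x_1y_1=s\}$ with $Z_j\cap\{uv=s,\ u<0\}$. After applying $\psi$ to the second set, both have the form
\[
\{\,|y|^2/2+U(x)=E,\quad x_1y_1=s,\quad-3\sqrt E\le x_1<0\,\},
\]
with $U=\widetilde V$ and $U=V$, respectively. For fixed $x_1$ we have $y_1=s/x_1$, and $(x_2,y_2)$ ranges over a level of a strictly convex function. This level is a circle, a point or empty according as $s^2$ is less than, equal to or greater than
\[
m(x_1)=2x_1^2\Big(E-\min_{x_2}U(x_1,x_2)\Big).
\]
The minimum, taken in the box, has positive derivative for $-3\sqrt E\le x_1<0$. So $m$ decreases strictly from $m_0=m(-3\sqrt E)$, which is the same in both cases, until it vanishes. For $U=\widetilde V$ this happens at some $x_1<0$, and for $U=V$ it happens at $x_1=0$.

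If $s^2\ge m_0$, the two sets coincide and contain at most one point. If $0<s^2<m_0$, the circles shrink to a point, and both sets are closed disks with the same boundary. If $s=0$, the first set is a closed disk. The second is then an annulus with the same boundary circle, whose open end tends to $P_2^j$.

Consequently, for $c\notin\{c_1,\dots,c_l\}$, the level $\Theta^{-1}(c)$ arises from a page by exchanging at most one disk for another. It is a plane asymptotic to $P_3$. The level $\Theta^{-1}(c_j)$ consists of $P_2^j$, the hemispheres
\[
U_1^j=\{u=0,\ v<0\},\qquad U_2^j=\{u=0,\ v>0\},
\]
and a page in which a disk has been exchanged for the annulus $\{v=0,\ u<0\}$. The latter is a cylinder $V^j$ asymptotic to $P_3$ and $P_2^j$.

Number the saddles so that $c_1,\dots,c_l$ are in cyclic order in $\R/\Z$. The levels between $c_j$ and $c_{j+1}$ form the family $D^j_s$. As $c\downarrow c_j$, they meet $Z_j$ in the quadrant $\{u<0,\ v<0\}$, and so they break onto the closure of $U_1^j\cup V^j$. As $c\uparrow c_{j+1}$, they meet $Z_{j+1}$ in $\{u<0,\ v>0\}$, and so they break onto the closure of $U_2^{j+1}\cup V^{j+1}$. This proves Theorem \ref{thm:main}(i). \qed

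\section{Proof of Theorem \ref{thm:main}(ii)}\label{sec:dynamics}

Assume that all Lyapunov orbits have the same action $\mathcal A=\int y\cdot dx$. Areas on the leaves are measured by $\omega_0$ and are preserved by the flow. The planes have finite area, since their closures are compact embedded disks.

\subsection{Transition maps}
A forward trajectory in $S_E\setminus P_3$ along which $\Theta$ has bounded variation converges to a Lyapunov orbit. Indeed, its $\omega$-limit set is connected and lies in the binding, because $X_H\Theta>0$ elsewhere. It is not $P_3$, because a trajectory that remains in $M$ crosses every page of $\theta$ infinitely often.

Fix a small $\eta>0$ and let $\Pi_j^\pm=\Theta^{-1}(c_j\pm\eta)$. By the last paragraph, the flow maps all of $\Pi_j^+$ injectively to $\Pi_{j+1}^-$. The halves in $\{u<0\}$ of the local stable and unstable manifolds of $P_2^j$ cut $\Pi_j^-$ and $\Pi_j^+$, respectively, in circles parametrized by $\varphi$. These bound closed disks
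\[
C_j\subset\Pi_j^-,\qquad B_j\subset\Pi_j^+ .
\]
The form $\omega_0$ vanishes on the invariant manifolds. So, by Stokes' theorem, both disks have area $\mathcal A$ and $\varphi$ induces their boundary orientations.

A point of $\Pi_j^-\setminus\partial C_j$ either reaches $\Pi_j^+$ or leaves $S_E$ through $U_2^j$, and both conditions are open. Points just outside $C_j$ lie in the sector between the two half-manifolds, and arrive just outside $B_j$. By connectedness, the flow defines an embedding
\[
\Psi_j\colon\Pi_j^-\setminus C_j\to\Pi_j^+\setminus B_j .
\]

\emph{Collar coordinates} for a smooth closed disk in one of our planes are coordinates $(\varphi,r)\in\R/2\pi\Z\times(-r_0,r_0)$ near its boundary, with $\omega_0=dr\wedge d\varphi$ and with $r>0$ exactly outside the disk. A \emph{twist map from $C$ to $B$} is an area-preserving embedding of an outer collar $\{0<r<r_0\}$ of $C$ into an outer collar of $B$ that has the form
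\begin{equation}\label{eq:twist}
(\varphi,r)\mapsto\big(\varphi+\Delta(\varphi,r),\,\varrho(\varphi,r)\big).
\end{equation}
Here $\Delta$ and $\varrho$ are continuous real functions on the outer collar, with $\Delta\to+\infty$ and $\varrho\to0$ uniformly as $r\to0$. This notion does not depend on the collar coordinates. Twist maps can be composed after shrinking their domains.

The map $\Psi_j$ is a twist map from $C_j$ to $B_j$. Indeed, as the initial point tends to $\partial C_j$, its image tends to $\partial B_j$ and the travel time tends to infinity, while $\dot\varphi\ge b/2$ along the way.

Now follow $B_j$ from plane to plane. Eventually it meets some $C_k$. Otherwise the return map to $\Pi_j^+$ could be iterated forever on $B_j$. This map is injective and its image misses $B_j$, so the iterates would be disjoint disks of area $\mathcal A$, which is impossible. Let $B_j'\subset\Pi^-_{\nu(j)}$ be the first image of $B_j$ that meets such a disk $C_{\nu(j)}$. The flow gives a twist map from $C_j$ to $B_j'$.

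Call $j$ \emph{matched} if $B_j'=C_{\nu(j)}$. If $j$ is not matched, neither disk contains the other, since their areas are equal. In both cases the boundaries intersect. Distinct points of $\partial B_j'$ lie on distinct orbits issuing from $P_2^j$, and those in $\partial C_{\nu(j)}$ converge to $P_2^{\nu(j)}$. In particular,
\begin{equation}\label{eq:matched}
k\text{ is matched and }\nu(j)=\nu(k)\quad\Longrightarrow\quad j=k,
\end{equation}
because then some orbit issues from both $P_2^j$ and $P_2^k$.

The following observation takes the place of real-analyticity.

\begin{lemma}\label{lem:rect}
Let $j$ be unmatched, $B=B_j'$ and $C=C_{\nu(j)}$. Every neighborhood of $\partial C$ contains a rectangle $J\times[0,r_1]$, in collar coordinates of $B$, such that one of the two sides $\partial J\times[0,r_1]$ lies in $C$ and the other misses $C$.
\end{lemma}

\begin{proof}
Since $B\not\subset C$, the circle $\partial B$ has points outside $C$. Suppose that it also meets $\operatorname{int}C$. Choose an arc $J\subset\partial B$ in the given neighborhood, running from $\operatorname{int}C$ to the complement of $C$, and take $r_1$ small.

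Otherwise $\operatorname{int}C$ misses $\partial B$. As $C\not\subset B$, it then misses $B$. So the disks are externally tangent at some point, and a short segment $\varphi=\mathrm{const}$, $r\ge0$, starting there lies in $C$. Choose an arc $J\subset\partial B$ in the given neighborhood, running from this point to the complement of $C$, and again take $r_1$ small.
\end{proof}

\subsection{Homoclinics and heteroclinics}
If $j$ is matched, every point of $\partial B_j'$ gives an orbit from $P_2^j$ to $P_2^{\nu(j)}$, and we are done.

Let $j$ be unmatched. We claim that $\nu^n(j)$ is unmatched for some $n\ge1$. This is clear if $j$ lies on a cycle of $\nu$. If it does not, the first periodic point in its $\nu$-orbit has two preimages. The one on the cycle is unmatched, by \eqref{eq:matched}.

Take the least such $n$ and put $k=\nu^n(j)$. Composing along the matched indices in between, the flow gives a twist map $\Psi$ from $C_{\nu(j)}$ to $B_k'$. The circle $\partial B_j'$ contains an arc $\gamma$ outside $C_{\nu(j)}$ that tends to a point of $\partial C_{\nu(j)}$. Along $\Psi(\gamma)$ we have $r\to0$ and $\varphi\to+\infty$. So $\Psi(\gamma)$ crosses, infinitely often, both sides of the rectangle given by Lemma \ref{lem:rect} for $k$. It thus alternates infinitely often between $C_{\nu(k)}$ and its complement, and meets $\partial C_{\nu(k)}$ in infinitely many points. These give infinitely many orbits in $S_E$ from $P_2^j$ to $P_2^{\nu(k)}$.

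\subsection{Periodic orbits}
We use two classical fixed point theorems.
\begin{itemize}
\item \emph{Poincar\'e--Birkhoff, for a non-invariant annulus} (\cite{Reb}; see also \cite{DR}). Let $\Psi$ be an area-preserving homeomorphism of a closed round disk centered at $0$ onto its image in $\R^2$, with $\Psi(0)=0$. Suppose that it advances the polar angle by a continuous real function on the punctured disk, which is negative on the boundary and positive on a smaller concentric circle. Then $\Psi$ has a fixed point between the two circles.
\item \emph{Poincar\'e--Miranda} \cite{Mir}. A continuous map from a product of $d$ compact intervals to $\R^d$ has a zero if, for each $i$, its $i$-th component is nonnegative on one face of the $i$-th pair of opposite faces and nonpositive on the other.
\end{itemize}
A periodic orbit meets each plane in finitely many points. So it is enough to find infinitely many periodic points in one plane. Choose a cycle of $\nu$.

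\smallskip
\emph{Case 1: all indices in the cycle are matched.} Going once around the cycle gives a twist map $\Psi$ from a disk $C$ to itself. Regard $(\varphi,\sqrt{2r})$ as polar coordinates. For any small $r_1>0$, $\Psi$ becomes an area-preserving embedding of the round disk $\{r\le r_1\}$ that fixes the origin. For a large integer $n$, the function $\Delta-2\pi n$, with $\Delta$ as in \eqref{eq:twist}, is negative on $\{r=r_1\}$. It is positive near the origin. So $\Psi$ has a fixed point with $0<r<r_1$. Since $r_1$ is arbitrary, there are infinitely many fixed points.

\smallskip
\emph{Case 2: the cycle contains unmatched indices.} List them in cyclic order as $k_i$, $i\in\Z/d\Z$, and put $C^i=C_{\nu(k_i)}$. The flow gives twist maps $\Psi^i$ from $C^i$ to $B'_{k_{i+1}}$. Apply Lemma \ref{lem:rect} to $k_i$ and to a collar of $\partial C^i$ on whose outer half $\Psi^i$ is defined. We obtain rectangles $R_i=J_i\times[0,r_1]$, with a common $r_1$, and we regard $J_i$ as an interval in $\R$.

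Since $R_i$ is simply connected, on $R_i\setminus C^i$ we can write $\Psi^i=(\Phi_i \bmod 2\pi,\varrho_i)$, where $\Phi_i$ is real and tends to $+\infty$ at $C^i$. Extend these functions continuously by $\Phi_i=+\infty$ and $\varrho_i=0$ on $R_i\cap C^i$. For $z_i=(\varphi_i,s_i)\in R_i$ and $n\in\Z$, consider the $2d$ equations
\[
\arctan\big(\Phi_i(z_i)-\varphi_{i+1}-2\pi n\big)=0,\qquad
\min\{\varrho_i(z_i),r_1\}-s_{i+1}=0 .
\]
The first expression equals $\pi/2$ on one of the two faces $\varphi_i\in\partial J_i$. On the other face $\Phi_i$ is bounded, so the expression is negative there for large $n$. The second expression is nonnegative for $s_{i+1}=0$ and nonpositive for $s_{i+1}=r_1$. Hence there is a solution for every large $n$.

At a solution, $\Phi_i(z_i)$ is finite and tends to $+\infty$ with $n$. So $z_i$ lies outside $C^i$ and approaches it as $n\to\infty$. In particular $\varrho_i(z_i)<r_1$ for large $n$, and the equations say that $\Psi^i(z_i)=z_{i+1}$. The points $z_1$ obtained in this way are periodic, and there are infinitely many of them. This completes the proof of Theorem \ref{thm:main}. \qed

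\end{document}
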